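\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\renewcommand{\O}{\Omega}
\newcommand{\D}{\Delta}
\newcommand{\F}{\mathbb{F}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The Siemons--Wagner property]{A note on primitive groups with the Siemons--Wagner property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a permutation group of finite degree $n$. We say that a $k$-subset of the domain is dominant if its $G$-orbit is longer than the orbit of every $(k+1)$-subset containing it. Siemons and Wagner determined the primitive groups with a dominant $2$-subset, and Zhang has recently handled the case $k=3$ and asked what happens for larger $k$. The interesting range is $k<n/2$, where the known primitive examples have small degree. We prove that there are infinitely many primitive examples in this range. Moreover, $k/n$ can be arbitrarily small and every transitive group arises as the top group of an example. In the other direction, we determine the dominant subsets of transitive groups with small subdegrees, provided the complement is not too small. We deduce that a primitive group with a dominant subset of size at most $n/2$ has a subdegree of size at least $n/(32(\log_2|G|)^3)$.
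\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G \leqs {\rm Sym}(\O)$ be a permutation group of finite degree $n$ and let $\D$ be a $k$-subset of $\O$, where $1 \leqs k<n$. We say that $\D$ is \emph{dominant} if
\[
|\D^G| > |\Sigma^G| \quad \mbox{for every $(k+1)$-subset $\Sigma$ containing $\D$,}
\]
and $G$ has the \emph{Siemons--Wagner property} $\star_k$ if it has a dominant $k$-subset. For example, ${\rm Sym}_n$ has $\star_k$ if and only if $k \geqs n/2$, so the case of interest is $k<n/2$. In this range, a classical theorem of Livingstone and Wagner \cite{LW} states that $G$ has at least as many orbits on $(k+1)$-subsets as on $k$-subsets. Dominant subsets record the failure of a natural analogue for the lengths of the orbits.

The study of this property was initiated by Siemons and Wagner \cite{SW}, who proved that ${\rm PSL}_2(5)$, acting on $6$ points, is the only primitive group of degree $n>4$ with $\star_2$. Bradley \cite{Br} found further examples of small degree and conjectured that ${\rm PSL}_2(7)$ and ${\rm PGL}_2(7)$ are the only primitive groups of degree $n \geqs 8$ with $\star_3$. This has very recently been proved by Zhang \cite{Z}, who first shows that such a group is $2$-homogeneous. In \cite[Section 4]{Z}, Zhang asks which primitive groups have $\star_k$ when $k \geqs 4$.

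As far as we are aware, only finitely many primitive examples with $k<n/2$ have been recorded, and the results for $k=2,3$ suggest that they might all be sporadic. Our first main result shows that this is far from the truth.

\begin{theorem}\label{t:main1}
Let $d \geqs 7$ be an integer.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] Let $q$ be a power of $2$ such that $q-1$ divides $d$, let $L = {\rm PSL}_d(q)$ act on the points of projective space, and let $P$ be a transitive group of degree $t \geqs 1$. Then $L \wr P$, in its product action of degree $n$, is primitive and has $\star_k$ for some $k<tn/q$.
\item[{\rm (ii)}] The group ${\rm AGL}_d(2)$ of degree $n=2^d$ has $\star_k$ for some $k<n/2$.
\end{itemize}
\end{theorem}

Taking $q \geqs t/\varepsilon$ in (i) gives the following.

\begin{corollary}\label{c:main1}
For every $\varepsilon>0$ and every finite transitive group $P$, there are infinitely many primitive groups of the form $L \wr P$ with $\star_k$ for some $k<\varepsilon n$, where $n$ is the degree.
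\end{corollary}

If $t=1$ and $d=q-1$, then $k<(1+o(1))\,n\log\log n/\log n$ as $q$ tends to infinity. And if $t \geqs 2$, then $L \wr P$ has rank at least $t+1$ and is not $2$-homogeneous. So the reduction to $2$-homogeneous groups in \cite{Z} does not extend to all $k<n/2$.

Next we show that every example must have a very long suborbit. For a transitive group $G$, let $s(G)$ be the largest subdegree, that is, the maximal length of an orbit of a point stabilizer. When $s(G)$ is small, we can describe the dominant subsets completely. Here $G_X$ denotes the setwise stabilizer of $X \subseteq \O$.

\begin{theorem}\label{t:main2}
Let $G \leqs {\rm Sym}(\O)$ be a transitive group of degree $n \geqs 2$ and let $\D$ be a nonempty $k$-subset of $\O$ with
\[
n-k > 16\,s(G)(\log_2|G|)^3.
\]
Then $\D$ is dominant if and only if $\D = (\O \setminus X) \cup \{y\}$, where $y \in X \subseteq \O$ and $G_X$ induces a regular elementary abelian $2$-group on $X$. In particular, if $\D$ is dominant then $n-k+1$ is a power of $2$.
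\end{theorem}

Recall that $G$ is \emph{quasiprimitive} if its nontrivial normal subgroups are transitive. Every primitive group has this property.

\begin{theorem}\label{t:main3}
Let $G$ be a quasiprimitive group of degree $n \geqs 2$ with $\star_k$ for some $k \leqs n/2$. Then
\[
s(G) \geqs \frac{n}{32(\log_2|G|)^3}.
\]
\end{theorem}

\begin{corollary}\label{c:main3}
Every group $G$ as in Theorem \ref{t:main3} satisfies $|G| \geqs n^2/(256(\log_2n)^3)$. In particular, for each $\varepsilon>0$ only finitely many primitive groups of order at most $n^{2-\varepsilon}$ have $\star_k$ for some $k \leqs n/2$.
\end{corollary}

These bounds do not depend on $k$, and the condition $k \leqs n/2$ is sharp. Indeed, Proposition \ref{p:sharp} provides infinitely many primitive groups with $s(G) = \sqrt{n}+1$ that have $\star_{n/2+1}$.

We do not obtain a full answer to Zhang's question. It remains to determine which primitive groups with a suborbit as long as in Theorem \ref{t:main3} actually occur, and we do not know if there are infinitely many primitive examples with $k \leqs n^{1-\varepsilon}$ for some $\varepsilon>0$. The proofs of Theorems \ref{t:main2} and \ref{t:main3} are elementary, whereas Theorem \ref{t:main1} relies on the classification of finite simple groups through a theorem of Seress.

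\section{Preliminaries}\label{s:prel}

Let $G \leqs {\rm Sym}(\O)$ be a nontrivial group of degree $n$, acting on the right, and set $\ell = \log_2|G| \geqs 1$. We write $A \sd B$ for the symmetric difference of two sets. By the orbit-stabilizer theorem, a nonempty proper subset $\D$ of $\O$ is dominant if and only if
\begin{equation}\label{e:dom}
|G_{\D \cup \{x\}}| > |G_{\D}| \quad \mbox{for all $x \in \O \setminus \D$.}
\end{equation}

Our basic tool is the following counting lemma. It is a variant of the familiar fact that a subgraph of a hypercube with minimum degree $t$ has at least $2^t$ vertices.

\begin{lem}\label{l:count}
Let $B \subseteq \O$ and suppose $B_1, \ldots, B_t \in B^G$ are such that the sets $B \sd B_i$ are nonempty and pairwise disjoint. Then $t \leqs \ell$.
\end{lem}

\begin{proof}
Say that a nonempty family $\mathcal{F}$ of subsets of $\O$ is \emph{$t$-branching} if for each $C \in \mathcal{F}$ there exist $C_1, \ldots, C_t \in \mathcal{F}$ such that the sets $C \sd C_i$ are nonempty and pairwise disjoint. Since $B^G$ is $t$-branching and $|B^G| \leqs |G|$, it suffices to show that every $t$-branching family $\mathcal{F}$ has at least $2^t$ members.

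This is clear for $t=0$, so assume $t \geqs 1$. Choose a point $\omega$ that lies in some, but not all, of the members of $\mathcal{F}$, and partition $\mathcal{F}$ into two parts according to whether or not a member contains $\omega$. For each $C \in \mathcal{F}$, at most one of the sets $C \sd C_i$ contains $\omega$. Therefore both parts are $(t-1)$-branching and the result follows by induction.
\end{proof}

\begin{lem}\label{l:rigid}
Suppose $G$ is transitive and $B$ is a subset of $\O$ such that $G_B$ has an orbit of length greater than $16\,s(G)\ell$. If $B \subseteq \Sigma \subseteq \O$ and $|\Sigma \setminus B| \leqs 2$, then $G_{\Sigma} \leqs G_B$.
\end{lem}

\begin{proof}
Set $K = G_B$ and let $y^K$ be the given orbit. For all $u \in \O$ we have
\[
|y^K| \leqs |K:K_u| \cdot |y^{K_u}| \leqs |u^K| \cdot s(G),
\]
so every orbit of $K$ on $\O$ has length greater than $16\ell$.

Seeking a contradiction, suppose $g \in G_{\Sigma} \setminus K$ and set $D = B \sd B^g$. Then $1 \leqs |D| \leqs 4$, and $D^h = B \sd B^{gh}$ for all $h \in K$. Choose a maximal collection of pairwise disjoint sets of the form $D^h$ with $h \in K$, and let $U$ be its union. By Lemma \ref{l:count} we have $|U| \leqs 4\ell$. For each $u \in D$, the proportion of elements $h \in K$ with $u^h \in U$ is at most $|U|/|u^K|<1/4$. Therefore $D^h \cap U$ is empty for some $h \in K$, which contradicts maximality.
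\end{proof}

\begin{lem}\label{l:heavy}
Let $\D$ be a dominant subset and assume $m = |\O \setminus \D|>\ell^2$. Then there exists $y \in \D$ such that the orbit of $y$ under $G_{\D \setminus \{y\}}$ has length at least $m/\ell^2$.
\end{lem}

\begin{proof}
For $y \in \D$, set
\[
N(y) = \{x \in \O \,:\, (\D \setminus \{y\}) \cup \{x\} \in \D^G\}
\]
and note that $N(y) \cap \D = \{y\}$. Define a bipartite graph with parts $\D$ and $\O \setminus \D$ by joining $y \in \D$ to the points in $N(y) \setminus \{y\}$. If $x \not\in \D$, then \eqref{e:dom} provides an element of $G_{\D \cup \{x\}}$ that does not stabilize $\D$, so $x$ has a neighbour. In addition, Lemma \ref{l:count} implies that every matching has at most $\ell$ edges.

Fix a maximal matching. Each point of $\O \setminus \D$ is adjacent to one of the matched points of $\D$, so some $y \in \D$ has degree at least $m/\ell>\ell$. Let $Z$ be the set of points of $\D$ with degree greater than $\ell$. Then $|Z| \leqs \ell$, since otherwise we could greedily construct a matching with $\lfloor \ell \rfloor+1$ edges.

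Set $B = \D \setminus \{y\}$. For each $x \in N(y)$, choose $g_x \in G$ mapping $B \cup \{x\}$ to $\D$ and write $z_x = x^{g_x}$. Then $B^{g_x} = \D \setminus \{z_x\}$, so $N(z_x) = N(y)^{g_x}$ and thus $z_x \in Z$. If $z_x = z_{x'}$, then $g_xg_{x'}^{-1}$ stabilizes $B$ and maps $x$ to $x'$. It follows that $N(y)$ meets at most $\ell$ orbits of $G_B$, whence $|x^{G_B}| \geqs m/\ell^2$ for some $x \in N(y)$. Conjugating by $g_x$, we see that $z_x$ has the required property.
\end{proof}

We will also need the following theorem of Seress \cite{Ser}, which makes explicit an earlier result of Cameron, Neumann and Saxl \cite{CNS}.

\begin{thm}\label{t:seress}
Let $J \leqs {\rm Sym}(\Phi)$ be a primitive group of degree at least $33$ that does not contain ${\rm Alt}(\Phi)$. Then some subset of $\Phi$ has trivial setwise stabilizer in $J$.
\end{thm}

By passing to the complement if necessary, we may assume that this subset has size at most $|\Phi|/2$.

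\section{Proof of Theorem \ref{t:main1}}

All of our examples are obtained from the following criterion.

\begin{prop}\label{p:crit}
Let $G \leqs {\rm Sym}(\O)$, let $X$ and $\Gamma_0$ be disjoint subsets of $\O$ with $|X| \geqs 2$, fix $y \in X$ and set $J = G_X \cap G_y$. Suppose that all of the following hold:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (a)}] $G_X$ has an elementary abelian $2$-subgroup $A$ that is transitive on $X$ and fixes every point of $\Gamma_0$.
\item[{\rm (b)}] $J_{\Gamma_0}=1$.
\item[{\rm (c)}] $|X^g \setminus (X \cup \Gamma_0)| \geqs 2$ for all $g \in G \setminus G_X$.
\end{itemize}
Let $\Gamma \subseteq \Gamma_0$ be minimal with respect to inclusion such that $J_{\Gamma}=1$. Then $G$ has $\star_k$ for $k = n-|X|-|\Gamma|+1$.
\end{prop}

\begin{proof}
Set $\Lambda = (X \setminus \{y\}) \cup \Gamma$. We will show that $\O \setminus \Lambda$ is dominant. In view of \eqref{e:dom}, it suffices to prove that $G_{\Lambda}=1$ and $G_{\Lambda \setminus \{x\}} \ne 1$ for all $x \in \Lambda$.

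Suppose $g \in G_{\Lambda}$. Then $X^g \subseteq \Lambda \cup \{y^g\}$, so (c) implies that $g \in G_X$. Therefore $g$ stabilizes both $X \setminus \{y\}$ and $\Gamma$, and thus $g \in J_{\Gamma}=1$.

If $x \in X \setminus \{y\}$, then $A$ contains an involution interchanging $x$ and $y$. This element fixes $\Gamma$ pointwise, so it stabilizes $\Lambda \setminus \{x\}$. Finally, if $x \in \Gamma$ then the minimality of $\Gamma$ implies that a nontrivial element of $J$ stabilizes $\Gamma \setminus \{x\}$, and once again this element stabilizes $\Lambda \setminus \{x\}$.
\end{proof}

\begin{prop}\label{p:psl}
Part {\rm (i)} of Theorem \ref{t:main1} holds.
\end{prop}

\begin{proof}
Write $\F_q^d = W \oplus \langle v \rangle$, where $\dim W = d-1$, and let $\O_0$ be the set of $1$-spaces of $\F_q^d$. Let $F$ be the hyperplane of $\O_0$ corresponding to $W$ and set $X_0 = \O_0 \setminus F$ and $y_0 = \langle v \rangle$. Since $L$ is primitive and nonregular on $\O_0$, the group $G = L \wr P$ is primitive on $\O = \O_0^t$ by \cite[Lemma 2.7A]{DM}.

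Consider the linear maps that fix $W$ pointwise and send $v$ to $v+w$, with $w \in W$. They have determinant $1$ and, since $q$ is even, they induce an elementary abelian $2$-subgroup $A_0$ of $L$. This subgroup is transitive on $X_0$ and acts trivially on $F$.

Let $J_0$ be the stabilizer of $X_0$ and $y_0$ in $L$. Its elements are represented by the block-diagonal matrices ${\rm diag}(M, (\det M)^{-1})$ with $M \in {\rm GL}(W)$, so $J_0$ induces ${\rm PGL}_{d-1}(q)$ on $F$. Such an element is trivial on $F$ only if $M = \lambda I_{d-1}$ for some $\lambda \in \F_q^{\times}$. In this case $(\det M)^{-1} = \lambda^{1-d} = \lambda$ because $q-1$ divides $d$, so the matrix is a scalar. Therefore $J_0$ acts faithfully on $F$.

Now set
\[
X = X_0^t, \quad y = (y_0, \ldots, y_0), \quad A = A_0^t, \quad \Phi = F^t.
\]
Then $J = G_X \cap G_y = J_0 \wr P$ acts faithfully on $\Phi$, and this action is primitive by \cite[Lemma 2.7A]{DM}. Note that $|\Phi| \geqs 63$. Moreover, $J$ does not contain ${\rm Alt}(\Phi)$, since it preserves collinearity if $t=1$ and Hamming distance if $t \geqs 2$. By Theorem \ref{t:seress}, there is a subset $\Gamma_0$ of $\Phi$ with $J_{\Gamma_0}=1$ and $|\Gamma_0| \leqs |\Phi|/2$. So conditions (a) and (b) in Proposition \ref{p:crit} are satisfied, and it remains to verify (c). Let $g \in G \setminus G_X$.

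First assume $t \geqs 2$. Here $X^g = X_1 \times \cdots \times X_t$, where each factor is the complement of a hyperplane of $\O_0$ and $X_i \ne X_0$ for some $i$. In particular, $X_i$ meets $F$. Fix $j \ne i$ and observe that $|X_j \cap X_0| \geqs q^{d-1}-q^{d-2} \geqs 2$. Therefore $X^g$ contains at least two points whose $i$-th coordinate is in $F$ and whose $j$-th coordinate is in $X_0$. These points are not in $X \cup \Phi$, so (c) holds.

Now assume $t=1$. Here $X^g \setminus X = F \setminus F^g$ has size $q^{d-2}$. If at most one of these points lies outside $\Gamma_0$, then
\[
q^{d-2}-1 \leqs |\Gamma_0| \leqs \frac{q^{d-1}-1}{2(q-1)}.
\]
This is impossible if $q \geqs 4$, since the right hand side is less than $\frac{2}{3}q^{d-2}$. If $q=2$, then $|\Gamma_0| = 2^{d-2}-1$ and thus $\Gamma_0 = F \setminus (F^g \cup \{z\})$ for some $z \in F \setminus F^g$. But then $J_{\Gamma_0}$ contains the stabilizer in $J \cong {\rm GL}_{d-1}(2)$ of $F \cap F^g$ and $z$, which is isomorphic to ${\rm GL}_{d-2}(2)$. This is a contradiction, so (c) holds.

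We can now apply Proposition \ref{p:crit}. Since $J \ne 1$, the set $\Gamma$ is nonempty and thus $k \leqs n-|X|$. Finally, we have
\[
\frac{|X|}{n} = \left(\frac{q^{d-1}(q-1)}{q^d-1}\right)^t > \left(1-\frac{1}{q}\right)^t \geqs 1-\frac{t}{q}
\]
and we conclude that $k<tn/q$.
\end{proof}

\begin{prop}\label{p:agl}
Part {\rm (ii)} of Theorem \ref{t:main1} holds.
\end{prop}

\begin{proof}
Let $\O = \F_2^d$ and let $\mu$ be a nonzero linear functional on $\O$. Set $X = \ker \mu$, $y=0$ and $\Phi = \O \setminus X$. The affine maps
\[
u \mapsto u+(1+\mu(u))w \qquad (w \in X)
\]
form an elementary abelian $2$-group $A$, which is transitive on $X$ and acts trivially on $\Phi$. The group $J = G_X \cap G_y$ acts faithfully on $\Phi$ as ${\rm AGL}_{d-1}(2)$, with degree $2^{d-1} \geqs 64$. By Theorem \ref{t:seress}, there is a subset $\Gamma_0$ of $\Phi$ with $J_{\Gamma_0}=1$ and $|\Gamma_0| \leqs 2^{d-2}$.

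Suppose $g \in G \setminus G_X$ and at most one point of $\Phi' = X^g \setminus X$ lies outside $\Gamma_0$. Then $\Phi' \ne \Phi$, so $\Phi'$ is an affine hyperplane of $\Phi$ and $|\Phi'| = 2^{d-2}$. It follows that $\Gamma_0$ is one of
\[
\Phi', \quad \Phi' \setminus \{z\}, \quad (\Phi' \setminus \{z\}) \cup \{z'\},
\]
where $z \in \Phi'$ and $z' \in \Phi \setminus \Phi'$. In each case, $J_{\Gamma_0}$ contains the stabilizer in $J$ of $\Phi'$, $z$ and $z'$, which is isomorphic to ${\rm GL}_{d-2}(2)$. This is a contradiction, so all the conditions in Proposition \ref{p:crit} are satisfied. Since $J$ is not regular on $\Phi$, we have $|\Gamma| \geqs 2$ and thus $k = n/2-|\Gamma|+1<n/2$.
\end{proof}

\section{Proof of Theorem \ref{t:main2}}

Let $G$ and $\D$ be as in the statement of Theorem \ref{t:main2} and set $m=n-k$, so $m>16\,s(G)\ell^3$. We will handle the two implications in turn.

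\begin{prop}\label{p:nec}
If $\D$ is dominant, then it has the form described in Theorem \ref{t:main2}.
\end{prop}

\begin{proof}
Let $y \in \D$ be the point provided by Lemma \ref{l:heavy} and set
\[
B = \D \setminus \{y\}, \quad X = \O \setminus B, \quad K = G_B = G_X.
\]
Then $|y^K| \geqs m/\ell^2>16\,s(G)\ell$, so Lemma \ref{l:rigid} gives
\begin{equation}\label{e:stab}
G_{\D} = K_y, \qquad G_{\D \cup \{x\}} = K_{\{x,y\}}
\end{equation}
for all $x \in X \setminus \{y\}$. For each such $x$, we deduce from \eqref{e:dom} that
\[
|K_x \cap K_y| \leqs |K_y| < |K_{\{x,y\}}| \leqs 2|K_x \cap K_y|.
\]
Therefore $K_y$ fixes $x$, and some element of $K$ interchanges $x$ and $y$. It follows that $K$ induces a regular group on $X$. Each nontrivial element of this induced group interchanges $y$ with another point, so it has order $2$. Hence the induced group is an elementary abelian $2$-group.
\end{proof}

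\begin{prop}\label{p:suff}
If $\D$ has the form described in Theorem \ref{t:main2}, then it is dominant.
\end{prop}

\begin{proof}
Set $B = \O \setminus X$ and $K = G_B$. Then $X$ is an orbit of $K$ of length $m+1>16\,s(G)\ell$, so \eqref{e:stab} holds by Lemma \ref{l:rigid}. Since $K$ induces a regular elementary abelian $2$-group on $X$, we have $|K_{\{x,y\}}| = 2|K_y|$ for all $x \in X \setminus \{y\}$. This establishes \eqref{e:dom}.
\end{proof}

\section{Proof of Theorem \ref{t:main3}}

In this final section we show that, in a quasiprimitive group with small subdegrees, the set $X$ in Theorem \ref{t:main2} cannot contain more than half of the points. The argument uses the transfer.

Let $E$ be an abelian group and let $R \leqs S$ be finite groups. We write ${\rm Tr}_R^S(\varphi):S \to E$ for the transfer of a homomorphism $\varphi:R \to E$. If $\varphi$ is the restriction of a homomorphism $\psi:S \to E$, then
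\begin{equation}\label{e:tr}
{\rm Tr}_R^S(\varphi)(u) = \psi(u)^{|S:R|} \quad \mbox{for all $u \in S$.}
\end{equation}
For this fact, and for the double coset formula used below, see \cite[Proposition III.9.5]{Bro}, applied to $H^1(-,E) = {\rm Hom}(-,E)$.

\begin{prop}\label{p:transfer}
Let $G \leqs {\rm Sym}(\O)$ be quasiprimitive of degree $n \geqs 3$. Suppose $X \subseteq \O$, $|X|>n/2$ and $G_X$ induces a regular elementary abelian $2$-group on $X$. Then $s(G) \geqs |X|$.
\end{prop}

\begin{proof}
Set $K = G_X$ and let $\theta:K \to E$ be the homomorphism onto the induced group. A Sylow $2$-subgroup of $K$ maps onto $E$, so it is transitive on $X$. Let $S$ be a Sylow $2$-subgroup of $G$ containing it. The length of the $S$-orbit containing $X$ is a power of $2$ and it is less than $2|X|$. Since $|X|$ is also a power of $2$, this orbit is $X$. Therefore $S \leqs K$ and $\theta(S)=E$.

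Set $\tau = {\rm Tr}_K^G(\theta)$. We claim that $\tau$ and $\theta$ agree on $S$. For $g \in G$, let $R_g = S \cap g^{-1}Kg$ be the stabilizer of $X^g$ in $S$, and define $\theta_g:R_g \to E$ by $\theta_g(r) = \theta(grg^{-1})$. The double coset formula gives
\begin{equation}\label{e:mackey}
\tau|_S = \prod_g {\rm Tr}_{R_g}^S(\theta_g),
\end{equation}
where $g$ runs through a set of representatives of the double cosets $KgS$, which we may assume includes $1$. The factor corresponding to $g=1$ is $\theta|_S$.

Now suppose $g \not\in K$. Since $|X|>n/2$, the distinct sets $X$ and $X^g$ have a point in common. As $X$ is an orbit of $S$, it follows that $X^g$ is not $S$-invariant and thus $|S:R_g|$ is even. Next let $r \in R_g \cap \ker\theta$. Then $r$ fixes a point of $X^g$, so $grg^{-1} \in K$ fixes a point of $X$ and the regularity of $E$ implies that $\theta_g(r)=1$. Therefore $\theta_g$ factors through $\theta(R_g)$. This subgroup is a direct factor of the elementary abelian group $E$, so $\theta_g$ extends to a homomorphism $S \to E$. By \eqref{e:tr}, the corresponding factor in \eqref{e:mackey} is trivial. This justifies the claim, and in particular $\tau$ is surjective.

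If $\ker\tau=1$, then $G$ is elementary abelian and quasiprimitivity forces $n=2$. So $\ker \tau$ is nontrivial and hence transitive, which implies that $\tau(G_z)=E$ for all $z \in \O$. Let $Q$ be a Sylow $2$-subgroup of $G_z$, so $\tau(Q)=E$. Replacing $z$ by a suitable image, we may assume that $Q \leqs S$. Then $\theta(Q) = \tau(Q) = E$, so $Q$ is transitive on $X$ and we conclude that $X$ is contained in an orbit of $G_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main3} and Corollary \ref{c:main3}]
The bound on $s(G)$ is trivial for $n=2$, so assume $n \geqs 3$ and suppose $s(G)<n/(32\ell^3)$. Then $n-k \geqs n/2>16\,s(G)\ell^3$. By Theorem \ref{t:main2}, there is a subset $X$ of size $n-k+1>n/2$ on which $G_X$ induces a regular elementary abelian $2$-group. But now Proposition \ref{p:transfer} gives $s(G)>n/2$, a contradiction. This proves the theorem.

For the corollary we may assume $|G| \leqs n^2$. Then $\ell \leqs 2\log_2n$ and the result follows from the theorem, noting that $|G| \geqs n \cdot s(G)$.
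\end{proof}

Finally, we show that the range of $k$ in Theorem \ref{t:main3} cannot be extended.

\begin{prop}\label{p:sharp}
Let $V = \F_{2^{2f}}$, let $H$ be the subgroup of $V^{\times}$ of order $2^f+1$ and let $G = V{:}H$ be the corresponding affine group of degree $n = 2^{2f}$. Then $G$ is primitive and $s(G) = \sqrt{n}+1$. If $f$ is sufficiently large, then $G$ has $\star_{n/2+1}$.
\end{prop}

\begin{proof}
Every proper subfield of $V$ has at most $2^f$ elements, so $H$ spans $V$ over $\F_2$ and acts irreducibly. Therefore $G$ is primitive, and $s(G)=|H|$ since $H$ is semiregular on the nonzero vectors.

Let $X$ be the kernel of the trace map $T:V \to \F_2$. The functionals $x \mapsto T(hx)$ with $h \in H$ are distinct, so they have distinct kernels and the stabilizer of $X$ in $H$ is trivial. It follows that $G_X$ is the group of translations by elements of $X$, which is elementary abelian and regular on $X$. The set $\D = (V \setminus X) \cup \{0\}$ has size $k = n/2+1$ and we have $\ell \leqs 3f+1$. If $f$ is sufficiently large, then
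\[
n-k = 2^{2f-1}-1>16(2^f+1)(3f+1)^3
\]
and Theorem \ref{t:main2} implies that $\D$ is dominant.
\end{proof}

\end{document}
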